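\documentclass[aps,pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Scale invariance of detrended sums excludes multifractality of heart rate increments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sums of detrended heartbeat intervals have scale-invariant probability density
functions (PDFs) [Kiyono et al., Phys. Rev. Lett. {\bf 93}, 178103 (2004)].
It has been argued that this is compatible with multifractal heart rate
increments, since sums and increments are different variables [Ching and Tsang,
Phys. Rev. E {\bf 76}, 041910 (2007)]. In this paper, we determine how far the
two properties can coexist. We prove a moment inequality that holds for every
process with stationary increments. When the variance of the increments grows
with the lag, it bounds their $p$th-order flatness by a constant times
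$\sqrt p$ times the largest flatness of the sums. Scale-invariant sums therefore
exclude anomalous scaling exponents, absolute or relative, and exponential tails
for the sums force tails no heavier than $\exp(-cx^{2/3})$ for the increments.
Both $\sqrt p$ and $2/3$ are optimal. We also prove that, for every exactly
scale-invariant $1/f$ signal with finite moments, the PDF of the increments tends
to a mixture of Gaussians at large lag $n$. This drift can imitate
multifractality, with an anomaly that fades only as $1/\ln\ln n$.
\end{abstract}
\maketitle

\section{Introduction}

The interval between successive human heartbeats fluctuates over a wide range of
time scales. In healthy subjects these fluctuations have a spectrum close to
$1/f$~\cite{Peng1993} and have been found to be multifractal~\cite{Ivanov1999}.
Structure functions, borrowed from fluid turbulence, point the same way: their
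exponents depend nonlinearly on the order, and the probability density functions
(PDFs) of the heart rate increments change shape with the lag~\cite{Lin2001}.
On the other hand, Kiyono et al.~\cite{Kiyono2004} obtained PDFs of a fixed shape
after polynomial detrending, and took this as evidence against a cascade.

Ching and Tsang~\cite{Ching2007} pointed out that the variable studied in
Ref.~\cite{Kiyono2004} is a sum of detrended intervals and not an increment.
In healthy records they found scale-invariant, nearly exponential PDFs for the
sums, together with nonlinear relative exponents for the detrended increments.
They concluded that the two properties coexist. Both variables are, however,
linear filters of one series, so it has to be asked how much freedom the first
leaves to the second.

Existing theory answers this only in part. For second moments, detrended
fluctuation analysis has been expressed through the spectrum and the structure
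function~\cite{Kiyono2015,Lovsletten2017,Holl2019}, but second moments do not see
the shape of a PDF. For other moments, wavelet theory relates the power-law
exponents of a signal to those of its integral~\cite{Muzy1993,Jaffard1997}, and
multifractal detrended fluctuation analysis~\cite{Kantelhardt2002} has been
connected to that theory~\cite{Leonarduzzi2016}. These relations between
exponents do not control the shape of the increment PDF when there is no power
law, or when the exponents vanish. The latter is the case of $1/f$ noise, and
therefore the case of most interest for the heart.

In this paper, we settle the question without assuming any power law or any form
of the spectrum. Scale invariance of the sums excludes multifractality of the
increments. It does allow a bounded change in the shape of their PDF, and we find
the limit of that change for all exactly scale-invariant $1/f$ signals with
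finite moments.

The plan of the paper is the following. In Sec.~II, we define the statistics and
express multifractality through the flatness. In Sec.~III, we state a bound on
the increments in terms of the sums and draw its consequences. In Sec.~IV, we
treat scale-invariant $1/f$ signals and use them to show that the bound is
optimal. In Sec.~V, we prove the bound. Our conclusions are collected in Sec.~VI.

\section{Flatness as a signature of multifractality}

Let $b(i)$ be the $i$th heartbeat interval and $T$ the shift by one beat. We write
\begin{equation}
\Delta_n=T^n-1,\qquad A_n=\frac1n\sum_{j=0}^{n-1}T^j,
\end{equation}
so that $\Delta_n=nA_n\Delta_1$. The profile $B$ is the cumulated series, indexed
so that $b=\Delta_1B$. We assume only that $z=\Delta_1b$ is strictly stationary
with zero mean, and that the moments under discussion are finite. The series $b$
itself may be nonstationary. Any single finite record is included: if its ends
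are joined and the origin is chosen at random, ensemble averages become averages
over all positions on the resulting ring.

Fix a detrending order $q\ge1$; Refs.~\cite{Kiyono2004,Ching2007} use $q=3$. At
scale $n$, the profile is cut into segments of $2n$ points. In each segment the
least-squares polynomial $P$ of degree at most $q$ is subtracted, leaving
$B^*=B-P$. The detrended interval $b^*(i)=B^*(i+1)-B^*(i)$ is defined when both
points belong to one segment. The detrended sums and detrended increments are
\begin{align}
X_n(i)&=B^*(i+n)-B^*(i),\\
Y_n(i)&=b^*(i+n)-b^*(i).
\end{align}
Their statistics are pooled uniformly over the position $i$ in a segment. One may
keep only pairs that lie within one segment, or also the equally many pairs that
straddle two. Our results hold for both conventions.

With $\|f\|_p=\langle|f|^p\rangle^{1/p}$, we put
\begin{equation}
\hat s_p(n)=\|X_n\|_p,\quad s^*_p(n)=\|Y_n\|_p,\quad s_p(n)=\|\Delta_nb\|_p .
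\end{equation}
The $p$th powers of these norms are the structure functions $\hat S_p$, $S_p^*$
and $S_p$. We call $\hat F_p=\hat s_p/\hat s_2$ the flatness of order $p$ of the
sums, and define $F_p^*$ and $F_p$ in the same way. Thus $F_4^4$ is the kurtosis.

The exponent $\zeta^*_p$ measured between two scales $n_1<n_2$ is the slope of
$\ln S^*_p$ against $\ln n$ between them. Since
$\ln S_p^*=p\ln F_p^*+(p/2)\ln S_2^*$, we have
\begin{align}
\zeta^*_p-\frac p2\zeta^*_2&=p\,\frac{\ln[F^*_p(n_2)/F^*_p(n_1)]}{\ln(n_2/n_1)},
\label{abs}\\
\frac{\zeta^*_p}{\zeta^*_2}-\frac p2&=
p\,\frac{\ln[F^*_p(n_2)/F^*_p(n_1)]}{\ln[S^*_2(n_2)/S^*_2(n_1)]}.
\label{rel}
\end{align}
The same identities hold for the exponents $\hat\zeta_p$ and $\zeta_p$ of
$\hat S_p$ and $S_p$. The relative exponent in Eq.~(\ref{rel}) is that of
extended self-similarity~\cite{Benzi1993}, and is the quantity plotted in
Ref.~\cite{Ching2007}. Multifractality means that these deviations stay away from
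zero as the denominators grow. It therefore requires a flatness that changes by
an unbounded factor. Mere dependence of the PDF on $n$ is a weaker property.

Relative exponents can also hide an anomaly. For $p\ge1$ and $0<\zeta_p<p$,
wavelet theory~\cite{Muzy1993,Jaffard1997} leads one to expect
$\hat\zeta_p=p+\zeta_p$. When this relation holds at orders $p$ and $2$,
\begin{equation}
\frac{\hat\zeta_p}{\hat\zeta_2}-\frac p2=
\frac{\zeta_2}{2+\zeta_2}\left(\frac{\zeta_p}{\zeta_2}-\frac p2\right),
\label{compress}
\end{equation}
so the sums look much less anomalous than the increments if $\zeta_2$ is small.
We shall not use this relation in any proof.

\section{A bound on the increments from the detrended analysis}

Let
\begin{equation}
\Lambda_p(N)=\max_{q+1\le m\le N}\hat F_p(m),
\end{equation}
where any scale at which $X_m$ vanishes identically is omitted (we put
$\Lambda_p=1$ if none is left). If the standardized PDFs of the sums coincide on
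this range, $\Lambda_p(N)$ is the flatness of their common shape. In this section
and in Sec.~V, $C$ and $c$ denote positive constants that depend only on $q$ and
may change from line to line.

Our main result is that {\it for every process of Sec.~II, every $p\ge2$ and
every $n\ge q+2$,}
\begin{equation}
s_p^*(n)\le C\sqrt p\;\Lambda_p(n)\max_{q+1\le m\le n}s_2^*(m).
\label{main}
\end{equation}
{\it For the untreated increments, and every $N\ge n$,}
\begin{equation}
s_p(n)\le C\sqrt p\,\Lambda_p(N)\max_{m\le n}s_2(m)
+C\frac nN\max_{m\le N}s_p(m).
\label{raw}
\end{equation}
The proof is given in Sec.~V. Equation~(\ref{main}) involves no scale larger than
$n$, so it applies within a finite scaling range. The last term of
Eq.~(\ref{raw}) accounts for scales beyond $N$. It vanishes as $N\to\infty$
whenever $b$ has no linear drift, that is, whenever $\|A_mz\|_p\to0$.

The maximum in Eq.~(\ref{main}) allows for lags at which the variance dips, as it
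may for a nearly periodic signal. Suppose that this maximum is at most
$\gamma s_2^*(n)$ for $q+2\le n\le N$. One may take $\gamma=1$ if the variance
increases with the lag. Then
\begin{equation}
F_p^*(n)\le C\gamma\sqrt p\;\Lambda_p(n).
\label{flat}
\end{equation}
Up to the factor shown, the increments are never more intermittent than the sums.

Suppose now that $\Lambda_{p_0}(N)\le\Lambda$ for a single order $p_0>2$. This is
much less than scale invariance of the PDFs. For $2\le p\le p_0$ we have
$1\le F_p^*\le F_{p_0}^*$. For $0<p<2$, H\"older's inequality gives
$(F^*_{p_0})^{-a}\le F_p^*\le1$, with $a$ depending only on $p$ and $p_0$. Hence
$|\ln F_p^*(n)|$ is bounded throughout the range, and Eqs.~(\ref{abs}) and
(\ref{rel}) give
\begin{align}
\left|\zeta_p^*-\frac p2\zeta_2^*\right|&\le\frac{\kappa}{\ln(n_2/n_1)},
\label{nogo1}\\
\left|\frac{\zeta_p^*}{\zeta_2^*}-\frac p2\right|&\le
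\frac{\kappa}{|\ln[S_2^*(n_2)/S_2^*(n_1)]|},
\label{nogo2}
\end{align}
for all $0<p\le p_0$ and $q+2\le n_1<n_2\le N$. Here $\kappa$ depends on $p$,
$p_0$, $q$, $\gamma$ and $\Lambda$, but not on $N$ or on any other feature of the
process. Thus {\it scale-invariant sums cannot coexist with multifractal
increments}. This holds whether the variance grows as a power, as a logarithm, or
in any other unbounded way. By Eq.~(\ref{raw}), the same conclusion holds for the
untreated increments if their variance obeys the same growth condition, there is
no drift, and $\Lambda_{p_0}(\infty)$ is finite.

The bound also controls the tails. Suppose that the sums have uniformly
exponential tails, in the sense that $\Lambda_p(N)\le\lambda p$ for all $p\ge2$.
The two-sided exponential PDF reported in Ref.~\cite{Ching2007} satisfies this
with $\lambda=1$. By Eq.~(\ref{flat}) and Markov's inequality, the probability
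that $|Y_n|$ exceeds $x$ standard deviations is at most
$(C\gamma\lambda p^{3/2}/x)^p$. We choose $p=[x/(eC\gamma\lambda)]^{2/3}$ if this
is at least $2$, and otherwise use the trivial bound. The result is
\begin{equation}
{\rm Prob}\left[|Y_n|>x\,s_2^*(n)\right]\le
e^2\exp\left[-c\left(\frac{x}{\gamma\lambda}\right)^{2/3}\right]
\label{tail}
\end{equation}
for all $x>0$ and all $q+2\le n\le N$.

\section{Detrended analysis for scale-invariant $1/f$ signals}

Two questions remain: whether the above bounds can be improved, and whether the
observations of Ref.~\cite{Ching2007} can arise when the scale invariance is
exact. In this section, we answer both. Constants here may depend on the signal
and, where indicated, on $p$.

Let $B(t)$, $t\in\mathbb R$, be a measurable random profile that is continuous in
every norm $\|\cdot\|_p$ with $p<\infty$. We call it a scale-invariant $1/f$
signal if
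\begin{equation}
r^{-1}B(t_0+rt)\stackrel{d}{=}B(t)\quad\mbox{for all $t_0$ and $r>0$}.
\label{ss}
\end{equation}
The equality is one of joint distributions, with profiles that differ by an
affine function of $t$ regarded as the same. We set $b(i)=B(i+1)-B(i)$ and assume
$\sigma^2=S_2(1)>0$. The variable $z$ is stationary. Its mean is zero, because
$\langle\Delta_2^2B\rangle$ equals $4\langle z\rangle$ by stationarity and
$2\langle z\rangle$ by Eq.~(\ref{ss}). Gaussianity is not assumed.

We claim that {\it for every such signal, $X_n/n$ has a nonzero limit as
$n\to\infty$, whereas}
\begin{equation}
S_2(n)\sim S_2^*(n)\sim\tfrac12\sigma^2\log_2n
\label{var}
\end{equation}
{\it and}
\begin{equation}
\frac{\Delta_nb}{s_2(n)}\to\sqrt W\,\mathcal N,\qquad
\frac{Y_n}{s_2^*(n)}\to\sqrt W\,\mathcal N .
\label{clt}
\end{equation}
{\it The limits hold in distribution and for all moments. Here $\mathcal N$ is a
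standard Gaussian variable, and $W\ge0$ is independent of it with
$\langle W\rangle=1$. If the signal is ergodic under dilation by two, then
$W=1$.}

To prove this, we represent the increment by a dyadic martingale, a device known
from the study of Zygmund and Bloch functions~\cite{Anderson1989,Makarov1990}.
For an interval $I=[x,y]$, let $\beta(I)=[B(y)-B(x)]/(y-x)$. By Eq.~(\ref{ss}),
differences of such slopes keep their distribution when all intervals are
translated or dilated together. In particular, $\Delta_nb$ is distributed as
\begin{equation}
Z_n=\beta([1,1+1/n])-\beta([0,1/n]).
\end{equation}
The difference $Z_m-Z_n$ consists of two terms, each distributed up to sign as
$\beta([0,n/m])-\beta([0,1])$. Therefore
\begin{equation}
\|Z_m-Z_n\|_p\le C_p\quad\mbox{for }1/2\le m/n\le3 .
\label{near}
\end{equation}

Take $U$ uniform on $[0,1]$ and $U'$ uniform on $[2,3]$, independent of each other
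and of $B$. Let $I_k$ and $I_k'$ be the dyadic intervals of length $2^{-k}$ that
contain them, and let $R_k=\beta(I_k')-\beta(I_k)$. Put
$J=\lfloor\log_2n\rfloor$. Given $U$ and $U'$, the interval $I_J'$ is $I_J$
translated by $m$ times its length, with $1/2\le m/n\le3$. Hence $R_J$ is
distributed as $Z_m$, with $m$ random and independent of $B$. By
Eq.~(\ref{near}), we may replace $\Delta_nb$ by $R_J$ at the cost of an error
bounded in every norm.

Let $2d_k$ be the slope on the right half of $I_k$ minus the slope on its left
half, and define $d_k'$ likewise. Then
\begin{equation}
R_J=R_0+\sum_{k=0}^{J-1}(\epsilon_k'd_k'-\epsilon_kd_k),
\label{mart}
\end{equation}
where $\epsilon_k,\epsilon'_k=\pm1$ record the $(k+1)$th binary digits of $U$ and
$U'$. These signs are independent and unbiased. Thus $R_k$ is a martingale with
respect to $B$ and the first $k$ digits, and its steps have conditional variance
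$d_k^2+d_k'^2$. Each $d_k$ and $d_k'$ is distributed as $z/2$. It follows that
$\langle R_J^2\rangle=S_2(2)+J\sigma^2/2$, which gives Eq.~(\ref{var}) for $S_2$.
Burkholder's inequality~\cite{Hall1980} also gives $\|R_J\|_p\le C_p\sqrt J$ for
$J\ge1$.

Next we show that the conditional variances have a limiting average. The
recentered profile $\tilde B(t)=B(U+t)$ is, up to an affine function, independent
of $U$ and distributed as $B$. Moreover
$I_k-U=2^{-k}[-\theta_k,1-\theta_k]$, where $\theta_k$ is the fractional part of
$2^kU$. So $d_k$ is a fixed function of the $k$th iterate of the map
\begin{equation}
\big(\tilde B(t),\theta\big)\mapsto\big(2\tilde B(t/2),\,2\theta\ {\rm mod}\ 1\big),
\end{equation}
which preserves the joint distribution. By Birkhoff's theorem,
$J^{-1}\sum_{k<J}d_k^2$ converges almost surely to a variable $V$ of mean
$\sigma^2/4$. The primed average converges to a variable $V'$ in the same way. If
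the dilation is ergodic, so is its product with the mixing map
$\theta\mapsto2\theta$, and then $V=V'=\sigma^2/4$.

We now use the martingale central limit theorem (Corollary~3.1 of
Ref.~\cite{Hall1980}). It states that if the average conditional variance of the
first $J$ steps converges in probability to $\eta^2$, and the Lindeberg condition
holds, then $R_J/\sqrt J$ tends in distribution to $\eta\mathcal N$ with
$\mathcal N$ independent of $\eta$. The Lindeberg condition holds here because the
steps have bounded fourth moments. This gives Eq.~(\ref{clt}) for $\Delta_nb$,
with $W=2(V+V')/\sigma^2$. The moments converge because all norms of
$R_J/\sqrt J$ are bounded.

It remains to treat the detrended variables. After time and $B$ are rescaled by
$n$, the coefficients of the fitted polynomials are fixed combinations of Riemann
sums, up to factors that converge. By the continuity of $B$, they converge in
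every norm. The difference $Y_n-\Delta_nb$ is a difference of two slopes of these
polynomials, so it stays bounded in every norm. This extends Eqs.~(\ref{var}) and
(\ref{clt}) to $Y_n$. Likewise, $X_n/n$ converges to the continuously detrended
sum at a uniformly random position. This limit is nonzero by Eq.~(\ref{extract})
below, since $\|\Delta_h^{q+1}B\|_2=h\|\Delta_1^{q-1}z\|_2$. The last norm cannot
vanish, for then $z$ would be constant in time and $S_2(n)=n^2\sigma^2$, contrary
to Eq.~(\ref{var}). This proves the claim.

Consider the ergodic case. The sums retain their limiting shape at all large
scales, while the increments become Gaussian. The PDF of the increments must
therefore depend on the lag as soon as it is non-Gaussian at one lag $n_1$.
Equations~(\ref{rel}), (\ref{var}) and (\ref{clt}) give, for fixed $n_1$ and
$n_2\to\infty$,
\begin{equation}
\frac{\zeta_p^*}{\zeta_2^*}-\frac p2=
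\frac{p\ln[\|\mathcal N\|_p/F_p^*(n_1)]+o(1)}{\ln\ln n_2}.
\label{slow}
\end{equation}
For the sums, the numerator of Eq.~(\ref{rel}) is bounded and the denominator
grows as $2\ln n_2$, so their deviation is $O(1/\ln n_2)$. A slow approach to a
Gaussian is a known source of apparent multifractality in particular
models~\cite{Bouchaud2000}. Here it follows from scale invariance and ergodicity
alone.

An explicit example is a sum of random pulses, of the kind used in
Ref.~\cite{Cioczek1995}:
\begin{equation}
B(t)=\sum_k\xi_k\,\tau_k\,\phi\!\left(\frac{t-t_k}{\tau_k}\right).
\label{pulses}
\end{equation}
Here $\phi\ne0$ is smooth with compact support, the $\xi_k$ are independent
unbiased signs, and the $(t_k,\tau_k)$ are Poisson points of intensity
$\rho\,dt\,d\tau/\tau^2$. From each pulse we subtract its affine interpolant at
$t=0$ and $t=1$. For bounded $t$, a pulse then contributes
$O(\min(\tau,1/\tau))$, and only if its center lies in a set of length $O(\tau)$.
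The cumulant of order $j$ is thus bounded by a multiple of
$\int\min(\tau,1/\tau)^j\,d\tau/\tau<\infty$. The uniform convergence of these
integrals also gives continuity in every norm.

The intensity is invariant under translations and dilations, so Eq.~(\ref{ss})
holds. Repeated dilation moves any compact set of $(t,\tau)$ off itself, so the
signal is mixing under dilation and $W=1$. Every nonzero linear statistic of a
Poisson sum has a positive fourth cumulant, and pooling over positions keeps the
kurtosis above $3$. The sums therefore have a non-Gaussian limiting PDF, and
$F_4^*(n_1)>\|\mathcal N\|_4$. By Eq.~(\ref{slow}), $\zeta_4^*/\zeta_2^*$ lies
below $2$, as it would for a cascade, although the signal is exactly
self-similar. The example also shows that the order of the bound in
Eq.~(\ref{nogo2}) is attained.

To test Eqs.~(\ref{flat}) and (\ref{tail}), we take a random
Weierstrass--Mandelbrot function~\cite{Berry1980},
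\begin{equation}
B(t)=Q\sum_{k=-\infty}^\infty\frac{\cos(\omega_kt+\varphi_k)}{\omega_k},
\qquad\omega_k=2^{k+\vartheta},
\end{equation}
again with affine interpolants subtracted. The variable $\vartheta$ is uniform on
$[0,1]$, the phases are uniform, $Q>0$ is an amplitude, and all are independent.
A translation shifts the phases, and a dilation shifts $\vartheta$ modulo one and
relabels the terms. Hence Eq.~(\ref{ss}) holds. On an interval of length $\ell$,
the $k$th term of the sum differs from its affine interpolant by at most
$\min(2/\omega_k,\omega_k\ell^2)$. Summing over $k$ and using Eq.~(\ref{fit})
below gives $|X_n|\le CQn$. Since $\hat s_2(n)/n$ has a positive limit,
$\Lambda_p(\infty)\le C\|Q\|_p$ with $C$ independent of $p$.

For $Q=1$, $\Lambda_p$ is bounded in $p$, whereas Eq.~(\ref{clt}) gives
$\lim F_p^*(n)\ge\|\mathcal N\|_p\ge c\sqrt p$. So the factor $\sqrt p$ in
Eqs.~(\ref{main}) and (\ref{flat}) cannot be lowered. For an exponentially
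distributed $Q$, we have $\Lambda_p\le Cp$, and the standardized increments tend
to $Q\sqrt{W/2}\,\mathcal N$, where $W$ is that of the case $Q=1$. The event
$\{Q>\sqrt2\,x^{2/3},\ |\mathcal N|>x^{1/3},\ W\ge1\}$ has probability at least
$\exp(-Cx^{2/3})$ for large $x$. So the exponent $2/3$ in Eq.~(\ref{tail}) cannot
be raised.

\section{The origin of the bound}

In this section, we prove Eqs.~(\ref{main}) and (\ref{raw}). The idea is that the
detrended sums control each octave of the signal. Stationarity makes the octaves
add at most in quadrature in every norm with $p\ge2$, while in the variance they
do add in quadrature. The two sums can then be compared. Inequalities of the first
kind go back to Zygmund and Timan, and our use of the smoothness of the $L^p$ norm
follows Ditzian's proof of them~\cite{Ditzian1988}. What has to be added is the
passage from pooled detrended sums to octaves, and the matching lower bound on the
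variance.

We write $|G|_1$ for the sum of the moduli of the coefficients of a filter $G$. For
stationary $f$, the triangle inequality gives $\|Gf\|_p\le|G|_1\|f\|_p$.

First, we recover ordinary differences from the detrended sums. Let
$D_p(h)=\|\Delta_h^{q+1}B\|_p$ for integer $h\ge1$. Within the segment
$1,\dots,2n$, the polynomial $\Delta_nP$ has degree at most $q-1$ and is
annihilated by $\Delta_h^q$. Take $n=rh$, with $r=q+1$ or $r=q+2$. For
$1\le i\le h$,
\begin{equation}
\Delta_h^q\Delta_nB(i)=\sum_{l=0}^q(-1)^{q-l}\binom qlX_n(i+lh).
\end{equation}
The left side is stationary. For each $l$, the positions $i+lh$ form a fraction at
least $1/(2r)$ of all pooled positions. Taking norms with $i$ uniformly
distributed gives $\|\Delta_h^q\Delta_nB\|_p\le2^q(2r)^{1/p}\hat s_p(n)$. Since
$\Delta_{(q+2)h}-\Delta_{(q+1)h}=T^{(q+1)h}\Delta_h$, we obtain
\begin{equation}
D_p(h)\le C\left[\hat s_p((q+1)h)+\hat s_p((q+2)h)\right].
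\label{extract}
\end{equation}
The same argument applies to $Y_n=\Delta_nb-\Delta_n\Delta_1P$, with
$\Delta_h^{q-1}$ in place of $\Delta_h^q$. It gives
\begin{equation}
\|\Delta_h^qb\|_2\le C\left[s_2^*((q+1)h)+s_2^*((q+2)h)\right].
\label{extract2}
\end{equation}

Second, we split the signal into octaves. Suppose that a smooth $2\pi$-periodic
function $\mu(\omega)=\sum_kc_ke^{\ii k\omega}$ vanishes for
$\pi/h<|\omega|\le\pi$, with $|\mu|\le M$ and $|\mu'|\le Mh$. The Cauchy--Schwarz
inequality with weights $1+k^2/h^2$ and Parseval's identity give
\begin{equation}
\Big(\sum_k|c_k|\Big)^2\le(1+\pi h)\frac{2M^2}{h}\le9M^2 .
\label{filter}
\end{equation}
Thus the filter $\mu(T)=\sum_kc_kT^k$ has $|\mu(T)|_1\le3M$.

Fix a smooth even function $\chi$ that equals $1$ on $|x|\le\pi/2$ and vanishes
for $|x|\ge\pi$. Let $H$ be a power of two. From now on, sums over $h$ run over
$h=1,2,4,\dots,H$. For $|\omega|\le\pi$, put $\psi_1=1-\chi(2\omega)$,
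$\psi_h=\chi(h\omega)-\chi(2h\omega)$ for $h\ge2$, and $\chi_H=\chi(2H\omega)$.
Then $\sum_h\psi_h+\chi_H=1$. Define the stationary series
\begin{equation}
u_h=\mu_h(T)\Delta_h^{q+1}B,\qquad
\mu_h=\frac{\psi_h}{(e^{\ii h\omega}-1)^{q+1}},
\end{equation}
and $v=\chi_H(T)z$. Comparing the symbols of the filters acting on $z$ shows that
\begin{equation}
z=\sum_h\Delta_1^2u_h+v .
\label{split}
\end{equation}

The function $\psi_h$ vanishes unless $\pi/4\le h|\omega|\le\pi$. On that set
$|e^{\ii h\omega}-1|\ge c$ and $|e^{\ii\omega}-1|\le\pi/h$. Applying
Eq.~(\ref{filter}) to $(e^{\ii\omega}-1)^j\mu_h$ gives
\begin{equation}
\|\Delta_1^ju_h\|_p\le Ch^{-j}D_p(h),\qquad j=0,1,2,3 .
\label{band}
\end{equation}
On the support of $\chi_H$, the ratio
$w=(e^{\ii\omega}-1)/(e^{\ii H\omega}-1)$ is smooth, with $|w|\le C/H$ and
$|w'|\le C$. Now $\Delta_1^{q-1}v$ is the filter $\chi_Hw^{q+1}$ applied to
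$\Delta_H^{q+1}B$, and $v$ is the filter $\chi_Hw$ applied to $\Delta_Hb$. Hence
\begin{equation}
\|\Delta_1^{q-1}v\|_p\le\frac{CD_p(H)}{H^{q+1}},\qquad
\|v\|_p\le\frac{Cs_p(H)}H .
\label{low}
\end{equation}

Third, we add the octaves. For $p\ge2$, any two random variables
satisfy~\cite{Ball1994}
\begin{equation}
\frac{\|x+y\|_p^2+\|x-y\|_p^2}2\le\|x\|_p^2+(p-1)\|y\|_p^2 .
\end{equation}
Let $g$ be stationary and $f=\Delta_1g$. Take $x=A_{2k}f$ and
$y=\Delta_kA_kf/2=\Delta_k^2g/(2k)$. Then $x-y=A_kf$ and $x+y=T^kA_kf$ have equal
norms, so
\begin{equation}
\|A_kf\|_p^2\le\|A_{2k}f\|_p^2+\frac{p-1}{4k^2}\|\Delta_k^2g\|_p^2 .
\label{haar}
\end{equation}
We sum this over $k=1,2,4,\dots$. The sum telescopes, and
$A_kf=\Delta_kg/k$ tends to zero.

Suppose that $g=\sum_hg_h$, with stationary terms that satisfy
\begin{equation}
\|g_h\|_p\le ha_h,\qquad\|\Delta_1^2g_h\|_p\le a_h/h .
\label{cond}
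\end{equation}
Then $\|\Delta_k^2g_h\|_p/k\le4\min(h/k,k/h)\,a_h$. The kernel $\min(h/k,k/h)$ on
the powers of two has row and column sums at most $3$. Young's convolution
inequality and the sum of Eq.~(\ref{haar}) therefore give
\begin{equation}
\Big\|\Delta_1\sum_hg_h\Big\|_p^2\le36(p-1)\sum_ha_h^2 .
\label{square}
\end{equation}

Fourth, we apply this to the detrended increments. On a segment with
$2n\ge q+1$, the fitted polynomial obeys
\begin{equation}
\max|P|+n\max|\Delta_1P|\le C\max|B| .
\label{fit}
\end{equation}
To see this, regard $P$ as a polynomial on $[0,1]$ sampled at $2n$ equally spaced
points. The root mean square over these points is a norm on the polynomials of
degree at most $q$, and it tends to the $L^2[0,1]$ norm as $n\to\infty$. By finite
dimensionality it dominates the $C^1$ norm uniformly in $n$. For $P$ it is no
larger than for $B$, which proves Eq.~(\ref{fit}).

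At any fixed position, $Y_n(i)=Gb$ for a filter $G$ with at most $4n$ consecutive
coefficients. If $|b|\le1$, we may take $|B|\le2n$ on each segment, so
Eq.~(\ref{fit}) gives $|G|_1\le C$. Also, $G$ annihilates polynomials of degree at
most $q-1$. Hence $G=G_q\Delta_1^q$ with $|G_q|_1\le Cn^q$, because each division
by $\Delta_1$ replaces the coefficients by their partial sums. By
Eq.~(\ref{split}),
\begin{equation}
Gb=\Delta_1\sum_hGu_h+G_q\Delta_1^{q-1}v .
\end{equation}
Choose $H$ to be the largest power of two not exceeding $n/(q+2)$. By
Eq.~(\ref{band}), $g_h=Gu_h$ satisfies Eq.~(\ref{cond}) with $a_h=CD_p(h)/h$. By
Eq.~(\ref{low}), the last term has norm at most $CD_p(H)/H$. These estimates are
uniform in $i$, so they survive pooling. With Eqs.~(\ref{square}) and
(\ref{extract}) and the definition of $\Lambda_p$, they give
\begin{equation}
s_p^*(n)^2\le Cp\,\Lambda_p(n)^2\sum_h\sum_{r=q+1}^{q+2}
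\frac{\hat s_2(rh)^2}{h^2}.
\label{upper}
\end{equation}

Finally, we identify this sum with the variance of the increments. Let $\nu$ be
the spectral measure of $z$ on $[-\pi,\pi]$. Consider a finite combination of
values of $B$ that annihilates affine profiles, and let $L(\omega)$ be its
response to the profile $e^{\ii\omega t}$. Its variance is
$\int|L|^2|e^{\ii\omega}-1|^{-4}d\nu$. Here and below, ratios at $\omega=0$ are
understood as limits.

For the profile $e^{\ii\omega t}$ on a segment of $2m$ points, the least-squares
fit is at least as good as the zero polynomial, and at least as good as the Taylor
polynomial at the center. The mean square residual is thus at most
$\min(1,m|\omega|)^{2q+2}$. The pooled mean square response of $X_m$ is at most
four times this. For $m=rh$ it follows that
\begin{equation}
\frac{\hat s_2(rh)^2}{h^2}\le
C\int\min\left(|h\omega|^{2q},|h\omega|^{-2}\right)\frac{d\nu}{\omega^2}.
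\label{spec}
\end{equation}
Summing the two geometric series in $h$, we find that the double sum in
Eq.~(\ref{upper}) is at most $C\mathcal E_q(H)$, where
\begin{equation}
\mathcal E_j(H)=\int\min(1,H|\omega|)^{2j}\frac{d\nu}{\omega^2}.
\end{equation}

On the other hand, for every integer $H\ge1$ and $|\omega|\le\pi$,
\begin{equation}
\frac1H\sum_{k=1}^H\sin^2\frac{k\omega}2\ge c\min(1,H|\omega|)^2 .
\label{sines}
\end{equation}
If $H|\omega|\le2\pi$, at least a quarter of the terms have $k|\omega|\le\pi$, and
for these $|\sin(k\omega/2)|\ge k|\omega|/\pi$. Otherwise
$|\sum_k\cos k\omega|\le\pi/|\omega|\le H/2$. Either way Eq.~(\ref{sines})
follows. By Jensen's inequality and integration against $\nu$,
\begin{equation}
\mathcal E_j(H)\le C\max_{1\le k\le H}\|\Delta_k^jb\|_2^2,\qquad1\le j\le q .
\label{lower}
\end{equation}
Take $j=q$ and use Eq.~(\ref{extract2}). Since $(q+2)H\le n$, the right side is at
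most $C\max_{q+1\le m\le n}s_2^*(m)^2$. Inserting this in Eq.~(\ref{upper}) proves
Eq.~(\ref{main}).

For $q=1$, the filter $G=\Delta_n$ has all the properties used above. So
Eq.~(\ref{raw}) follows from the same argument and Eq.~(\ref{lower}), even without
its last term. For $q\ge2$, let $H$ be the largest power of two not exceeding
$N/(q+2)$, and write
\begin{equation}
\Delta_nb=nA_nz=\Delta_1\sum_h\Delta_nu_h+nA_nv .
\end{equation}
By Eq.~(\ref{low}), $nA_nv$ gives the last term of Eq.~(\ref{raw}). By
Eq.~(\ref{band}) and $\Delta_n=nA_n\Delta_1$, the series $g_h=\Delta_nu_h$
satisfies Eq.~(\ref{cond}) with $a_h=C\min(1,n/h)D_p(h)/h$. For $q\ge2$,
\begin{multline}
\sum_h\min(1,n/h)^2\min\left(|h\omega|^{2q},|h\omega|^{-2}\right)\\
\le C\min(1,n|\omega|)^2 ,
\end{multline}
as is seen by bounding the first factor once by $1$ and once by $n^2/h^2$.
Equations~(\ref{extract}) and (\ref{spec}) then give
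$\sum_ha_h^2\le C\Lambda_p(N)^2\mathcal E_1(n)$. Equations~(\ref{square}) and
(\ref{lower}), the latter with $j=1$ and $H=n$, complete the proof of
Eq.~(\ref{raw}).

\section{Summary and Conclusions}

Ching and Tsang~\cite{Ching2007} distinguished sums of detrended heartbeat
intervals from heart rate increments, and used the distinction to reconcile scale
invariance with multifractality. We have shown that the distinction cannot carry
that much weight. For any spectrum and any order of detrending, the moments of the
increments are bounded by their variance and the flatness of the sums. A single
bounded flatness of the sums forces the exponents of the increments to be linear
up to that order, apart from the corrections in Eqs.~(\ref{nogo1}) and
(\ref{nogo2}). The factor $\sqrt p$ in the bound, the tail exponent $2/3$, and the
order of the correction to the relative exponents are all optimal.

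A weaker form of their conclusion is correct, and for $1/f$ signals it is the
rule. If such a signal is exactly scale invariant and ergodic under dilation, its
increments become Gaussian at large lags, while its sums keep their limiting
shape. A bounded change in flatness is then divided by the very slowly growing
logarithm of the variance, and appears as a persistent anomaly in the relative
exponents.

We have analyzed no data, and the constants in our bounds have not been optimized.
The bounds therefore do not contradict curves measured over the range
$32\le n\le1024$ of Ref.~\cite{Ching2007}. Nor do they address the negative
moments used in wavelet studies~\cite{Ivanov1999}. They do show that the two
reported laws cannot both persist as the range grows. Either the sums are
intermittent too, an effect that relative exponents can conceal
[Eq.~(\ref{compress})], or the anomaly of the increments is a finite-range effect
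such as that in Eq.~(\ref{slow}). The two possibilities can be told apart by
plotting the flatness of both variables directly against the scale.

\end{document}
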